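\documentclass[twocolumn]{svjour3}
\smartqed
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}\sloppy

\title{The Fr\'echet distance between manifolds is not computable from dimension three on}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
This paper asks whether an algorithm can evaluate the Fr\'echet distance, i.e. the cost of the best matching between two parameterized manifolds. For curves and for surfaces the answer is known to be positive. We show that it is negative in every higher dimension, even if only an approximate value is required. In dimension three, we reduce Hilbert's tenth problem to the comparison of piecewise linear maps from a fixed manifold, the product of a surface and a circle, to the plane. In dimension at least four, we reduce the word problem for groups to the comparison of real-valued piecewise linear functions on any prescribed manifold, in particular on the cube. In that case no algorithm separates distance $0$ from distance at least $1$. We deduce that the distance between embedded polyhedral manifolds is not computable either. The particular case where the parameter domain is the three-dimensional cube is not settled.
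\end{abstract}

\section{Introduction}

\subsection{Context}

A curve, a surface or a volume is usually described by a map $f:M\to\mathbb R^k$ defined on a compact manifold $M$. To compare two such objects independently of their parameterizations, one matches their points through a homeomorphism $\sigma$ of $M$, and measures the largest gap between matched points. The infimum over all matchings is the \emph{Fr\'echet distance}
\begin{equation}
\label{frechet}
\delta(f,g)=\inf_{\sigma}\,\max_{x\in M}\,\big|f(x)-g(\sigma(x))\big|.
\end{equation}
It is a standard similarity measure in computational geometry. For real-valued functions, the same quantity is studied in shape comparison under the name of \emph{natural pseudodistance} \cite{donatini}.

Even when $f$ and $g$ are piecewise linear (PL), the infimum in \eqref{frechet} runs over an infinite-dimensional group, and nothing in the definition limits the complexity of a good matching. The first question is therefore whether $\delta$ can be computed at all, with no restriction on the running time. We address this question when $M$ has dimension $d\geq 3$.

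\subsection{Previous work}

For polygonal curves, Alt and Godau gave a polynomial time algorithm \cite{altgodau}. The study of higher dimensions began with Godau's thesis \cite{godau}, where the problem is shown to be NP-hard for $d=2$. Alt and Buchin \cite{altbuchin} proved that the distance between triangulated surfaces can be approached from above by an algorithm, and left its computability open. The question was also considered in computable analysis \cite{park}. It was answered for $d=2$ by Nayyeri and Xu, who obtained an approximation algorithm in genus zero \cite{nayyeri16} and then a decision procedure for PL surfaces \cite{nayyeri18}, and by Neumann \cite{neumann} for continuous surfaces in the bit model. We know of no corresponding result, positive or negative, for $d\geq 3$.

Algorithmic topology offers several points of comparison. The homeomorphism problem is undecidable in dimension at least four \cite{markov}, and so is the triviality of high-dimensional knots \cite{nabutovsky}. Both proofs use fundamental groups, and so does our argument for $d\geq4$. It relies on the known fact, a case of a theorem of Stallings (see \cite{dranishnikov}), that every finitely presented group is the fundamental group of a polyhedron in $\mathbb R^4$. This approach is unavailable in dimension three, where the word problem for fundamental groups, the homeomorphism problem for closed oriented manifolds \cite{kuperberg} and embeddability in the sphere \cite{matousek} are all decidable.

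For $d=3$ we use bilinear Diophantine equations instead. Such equations were used in \cite{cadek} to prove that the extension problem for continuous maps is undecidable in higher dimensions. Our intermediate problem, in which prescribed pairs of objects must not meet, is a three-dimensional relative of the weak realizability problem for drawings of graphs, which is decidable \cite{schaefer}.

\subsection{Contributions of this paper}

We prove that two is the largest dimension in which the Fr\'echet distance between triangulated manifolds is computable. The results are the following.

\begin{itemize}
\item[$\bullet$] There is a closed orientable surface $\Sigma$ such that no algorithm approximates, within a certain fixed error, the Fr\'echet distance between PL maps $\Sigma\times S^1\to\mathbb R^2$. One of the two maps can be fixed once and for all (Theorem \ref{thm3}).

\item[$\bullet$] On every compact triangulated manifold of dimension $d\geq4$, including the cube $[0,1]^d$, no algorithm distinguishes the real-valued PL functions at distance $0$ from a certain fixed function from those at distance at least $1$ (Theorem \ref{thm4}).

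\item[$\bullet$] The distance remains uncomputable between embedded manifolds. For $d\geq 4$, it cannot be approximated within any constant factor, even between graphs of functions over a cube (Corollary \ref{cor}).
\end{itemize}

Our construction in dimension three uses the topology of the parameter domain. We do not know whether the distance is computable on $[0,1]^3$.

\subsection{Outline}

Section \ref{sec:matching} fixes the setting and expresses disjointness constraints on a homeomorphism in terms of the Fr\'echet distance. Section \ref{sec:three} encodes Diophantine equations by such constraints and proves the result in dimension three. Section \ref{sec:higher} states the result in higher dimensions and draws the consequences of both theorems. The remaining proof occupies Section \ref{sec:proof}.

\section{The matching problem}
\label{sec:matching}

\subsection{Notations}

The Euclidean scalar product and norm are written $\langle\cdot,\cdot\rangle$ and $|\cdot|$. A \emph{triangulated manifold} $M$ is a compact PL manifold, possibly with boundary, given as a finite simplicial complex with rational vertices in a Euclidean space. A \emph{rational polyhedron} is a finite union of simplices with rational vertices. A \emph{rational PL map} $M\to\mathbb R^k$ is given by a subdivision of $M$ with rational vertices and by rational values at these vertices, and is affine on each simplex. These finite data are the inputs of all the algorithms considered.

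In \eqref{frechet}, $\sigma$ ranges over all homeomorphisms of $M$. Other conventions are discussed in Remark \ref{rk:conv}. For any homeomorphisms $\lambda$ and $\sigma$, the matching $\sigma\circ\lambda^{-1}$ shows that
\begin{equation}
\label{twosides}
\delta(f,g)\leq \max_M|f\circ\lambda-g\circ\sigma|.
\end{equation}

We refer to \cite{rourke} for PL topology. Given finitely many rational polyhedra in $M$ and rational PL maps, one can compute a rational subdivision in which the polyhedra are subcomplexes and the maps are affine on simplices. A subcomplex $A$ is \emph{full} if it contains every simplex whose vertices it contains. Barycentric subdivision makes all subcomplexes full, and repeating it makes the simplices as small as needed.

\subsection{The function associated to a subcomplex}

For a full subcomplex $A$, let $u_A:M\to[0,1]$ be affine on simplices, equal to $0$ at the vertices of $A$ and to $1$ at the others. Its zero set is $A$. Grouping the barycentric coordinates of a point $x$ with $0<u_A(x)<1$ gives a unique decomposition
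\begin{equation}
\label{join}
x=(1-u_A(x))\,x_0+u_A(x)\,x_1,
\end{equation}
where $x_0$ and $x_1$ lie in a common simplex, $u_A(x_0)=0$ and $u_A(x_1)=1$. Sliding $x$ towards $x_0$ is a deformation retraction of $\{u_A<t\}$ onto $A$, for each $0<t\leq1$.

\begin{lemma}[Change of levels]
\label{lem:levels}
For every $s>0$ there is a homeomorphism $\lambda$ of $M$ such that
\begin{equation*}
u_A\circ\lambda=u_A^{\,s}.
\end{equation*}
It is the identity outside $\{0<u_A<1\}$, and is isotopic to the identity through homeomorphisms with that property.
\end{lemma}
\begin{proof}
For $x$ as in \eqref{join}, set
\begin{equation*}
\lambda(x)=(1-u_A(x)^s)\,x_0+u_A(x)^s\,x_1,
\end{equation*}
and set $\lambda(x)=x$ elsewhere. The map is continuous, including at the points where $u_A\in\{0,1\}$, since $|\lambda(x)-x|\leq|u_A(x)^s-u_A(x)|\operatorname{diam}M$. The exponent $1/s$ gives its inverse, and moving $s$ to $1$ gives the isotopy. \qed
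\end{proof}

\subsection{Matchings that avoid obstacles}

Let $M$ be a closed triangulated $3$-manifold and $r\geq2$. Consider pairwise disjoint simple closed curves $A_1,\dots,A_r$ and surfaces $B_1,\dots,B_r$, all of them rational polyhedra in $M$, such that
\begin{equation}
\label{generic}
\dim(B_j\cap B_l)\leq1\quad\text{for } j\neq l.
\end{equation}
\begin{definition}
A homeomorphism $\sigma$ of $M$ is \emph{admissible} if $\sigma(A_j)\cap B_j=\emptyset$ for $j=1,\dots,r$.
\end{definition}
Note that $\sigma(A_j)$ is free to cross the surfaces $B_l$ with $l\neq j$. All these constraints can be recorded by a single pair of maps to the plane.

\begin{proposition}[From obstacles to distances]
\label{prop:obstacles}
There is a rational number $\mu<2$, depending only on $r$, with the following property. One can compute rational PL maps $f,g:M\to\mathbb R^2$, where $f$ depends only on $M$ and the curves $A_j$, such that
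\begin{itemize}
\item[(i)] if $\delta(f,g)<2$, then an admissible homeomorphism exists;
\item[(ii)] if an admissible PL homeomorphism $\sigma$ exists, then $\delta(f,g)\leq\mu$.
\end{itemize}
The bound in (ii) is obtained with matchings isotopic to $\sigma$.
\end{proposition}
\begin{proof}
Choose distinct rational unit vectors $p_1,\dots,p_r$ in $\mathbb R^2$ whose first coordinates are at least $2/3$, and let $q=(3/2,0)$. Then $\langle q,p_j\rangle\geq1$. Choose a rational $\mu\in[3/2,2)$ with $|p_j+p_l|\leq\mu$ for all $j\neq l$. By convexity of the norm,
\begin{equation}
\label{mu}
|a\,p_j+a'p_l|\leq\mu\quad\text{for } j\neq l,\ \ a,a'\in[0,1].
\end{equation}

To define $f$, take a subdivision in which the $A_j$ are full subcomplexes and no simplex meets two of them. With $u_j=u_{A_j}$, the sets $\{u_j<1\}$ are pairwise disjoint. We set
\begin{equation*}
f=\sum_{j=1}^r(1-u_j)\,p_j,
\end{equation*}
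so that $f=p_j$ on $A_j$.

To define $g$, take a subdivision $T$ in which the $B_j$ are subcomplexes. Let $T^1$ be its $1$-skeleton and $T'$ its barycentric subdivision. We introduce the following functions, which are affine on the simplices of $T'$. For $0\leq k\leq3$, the function $t_k$ equals $1$ at the barycenters of the $k$-simplices of $T$ and $0$ at the other vertices of $T'$. The function $b_j$ equals $1$ at the barycenters of the triangles of $B_j$ and $0$ at the other vertices.

On each tetrahedron of $T'$, the functions $t_0,\dots,t_3$ are the barycentric coordinates. By \eqref{generic}, at most one of the $b_j$ is not identically zero there, and that one coincides with $t_2$. We set
\begin{equation*}
g=-(t_0+t_1)\,q-\sum_{j=1}^r b_j\,p_j.
\end{equation*}
Then $|g|\leq3/2$ everywhere. The non-negative function
\begin{equation*}
m_j=1-t_0-t_1-b_j=t_3+(t_2-b_j)
\end{equation*}
vanishes exactly on $B_j\cup T^1$.

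Let us prove (i). At a point $y\in B_j$ we have $m_j(y)=0$, so $g(y)$ is a convex combination of $-q$ and $-p_j$. Hence
\begin{equation*}
|p_j-g(y)|\geq\langle p_j-g(y),p_j\rangle\geq2.
\end{equation*}
A homeomorphism $\sigma$ with $\max|f-g\circ\sigma|<2$ therefore sends no point of $A_j$ into $B_j$.

We turn to (ii). The curves $\sigma(A_j)$ and the graph $T^1$ are one-dimensional polyhedra in a $3$-manifold. By general position, after composing $\sigma$ with the end of an arbitrarily small PL isotopy, we may assume that $\sigma(A_j)$ misses both $B_j$ and $T^1$. By compactness there are $c>0$ and $\tau\in(0,1)$ such that, for all $j$,
\begin{equation*}
m_j\circ\sigma\geq c\quad\text{on } V_j=\{u_j<\tau\}.
\end{equation*}
For $0<\epsilon\leq1$, let $\psi$ be the map that preserves each simplex of $T'$ and replaces the coordinates $(t_0,t_1,t_2,t_3)$ by
\begin{align*}
&D^{-1}\big(\epsilon^2t_0,\,\epsilon^2t_1,\,\epsilon t_2,\,t_3\big),\\
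&\text{where } D=\epsilon^2t_0+\epsilon^2t_1+\epsilon t_2+t_3.
\end{align*}
It is a homeomorphism, with inverse given by the parameter $1/\epsilon$, and it is isotopic to the identity.

Suppose that $m_j(y)\geq c$. At $y$ we have $D\geq\epsilon(t_2+t_3)\geq\epsilon c$, and so
\begin{equation*}
(t_0+t_1)(\psi(y))\leq\epsilon/c.
\end{equation*}
If $b_j(y)>0$, then $t_3(y)=m_j(y)$, and thus $D\geq c$. Since $b_j\circ\psi=\epsilon b_j/D$, we obtain in all cases
\begin{equation*}
b_j(\psi(y))\leq\epsilon/c.
\end{equation*}
It follows that $g(\psi(y))$ is within $3\epsilon/c$ of a vector $-a'p_l$ with $l\neq j$ and $a'\in[0,1]$.

Finally, let $\lambda$ be the composition of the homeomorphisms given by Lemma \ref{lem:levels} for $A_1,\dots,A_r$ and an exponent $s$. They move disjoint sets, so $f\circ\lambda=\sum_j(1-u_j^s)p_j$. On $V_j$, inequality \eqref{mu} gives
\begin{equation*}
|f\circ\lambda-g\circ\psi\circ\sigma|\leq\mu+3\epsilon/c.
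\end{equation*}
Outside the union of the $V_j$, the same quantity is at most $(1-\tau^s)+3/2$. We conclude by \eqref{twosides}, letting $\epsilon$ and $s$ tend to $0$. \qed
\end{proof}

\section{The three-dimensional case}
\label{sec:three}

We now build curves and surfaces in a product $\Sigma\times S^1$ for which the existence of an admissible homeomorphism is undecidable. The unknown integers are stored in the action of the homeomorphism on the homology of $\Sigma$. The obstacles impose linear equations on them, and the intersection form of $\Sigma$ imposes bilinear ones. The circle factor allows us to turn a vanishing intersection number into actual disjointness, by rotating the fibers.

\subsection{Bilinear systems}

We use the negative solution of Hilbert's tenth problem in the following form.

\begin{lemma}
\label{lem:bilinear}
There exist an integer $N\geq2$ and integer $3\times3$ matrices $Q_{ij}=Q_{ij}(n)$, $1\leq i<j\leq N$, computable from $n\in\mathbb N$, such that no algorithm decides for which $n$ the system
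\begin{equation}
\label{system}
y_i^{\top}Q_{ij}\,y_j=0,\qquad 1\leq i<j\leq N,
\end{equation}
has a solution with $y_1,\dots,y_N\in\{1\}\times\mathbb Z^2$.
\end{lemma}
\begin{proof}
See Appendix A. \qed
\end{proof}

\subsection{The curves and the obstacles}

Let $\Sigma$ be a closed oriented triangulated surface of genus $3N$, let $S^1=\mathbb R/\mathbb Z$ be divided into three equal edges, and triangulate the product $M=\Sigma\times S^1$. A standard symplectic basis identifies $H=H_1(\Sigma;\mathbb Z)$ with the set of tuples
\begin{equation*}
v=(\xi_1,\dots,\xi_N,\zeta_1,\dots,\zeta_N),\qquad \xi_k,\zeta_k\in\mathbb Z^3,
\end{equation*}
in such a way that the intersection form is
\begin{equation*}
\omega(v,v')=\sum_{k=1}^N\big(\langle\xi_k,\zeta_k'\rangle-\langle\zeta_k,\xi_k'\rangle\big).
\end{equation*}
Let $e_i$ be the basis vector with $\xi_i=(1,0,0)$ and $e_i^*$ the one with $\zeta_i=(1,0,0)$. The classes $e_1,\dots,e_N$ are represented by disjoint simple closed curves. Taking parallel copies, we fix pairwise disjoint oriented simple closed rational polygons
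\begin{equation*}
c_{il}\subset\Sigma,\qquad 1\leq i\leq N,\quad 1\leq l\leq 6N-1,
\end{equation*}
with $[c_{il}]=e_i$.

Given $n$, we attach to each pair $(i,l)$ a linear form $\kappa_{il}:H\to\mathbb Z$ and an integer $\nu_{il}$:
\begin{itemize}
\item[$\bullet$] $\kappa_{i1}=0$ and $\nu_{i1}=0$;
\item[$\bullet$] $\kappa_{i2}$ is the first coordinate of $\xi_i$, and $\nu_{i2}=1$;
\item[$\bullet$] for $l\geq3$ we take $\nu_{il}=0$, and $\kappa_{il}$ runs through the $6N-3$ coordinates of the vectors
\begin{equation*}
\xi_k\ \ (k\neq i),\quad \zeta_k-Q_{ki}\,\xi_i\ \ (k<i),\quad \zeta_k\ \ (k\geq i).
\end{equation*}
\end{itemize}
Consider the affine lattices
\begin{equation*}
L_i=\{v\in H:\ \kappa_{il}(v)=\nu_{il}\ \text{ for all } l\}.
\end{equation*}
The map $v\mapsto\xi_i$ is a bijection from $L_i$ to $\{1\}\times\mathbb Z^2$. If $i<j$, and $v_i\in L_i$, $v_j\in L_j$ correspond to $y_i$, $y_j$, then
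\begin{equation*}
\omega(v_i,v_j)=y_i^{\top}Q_{ij}\,y_j.
\end{equation*}
System \eqref{system} is thus solvable if and only if there are vectors
\begin{equation}
\label{isotropic}
v_i\in L_i\quad\text{with}\quad\omega(v_i,v_j)=0\ \text{ for all } i,j.
\end{equation}

Fix rational PL maps $\alpha_{il}:c_{il}\to S^1$ of degree $\nu_{il}$. Let $\beta_{il}:\Sigma\to S^1$ be a rational PL map inducing $\kappa_{il}$ on first homology. Our curves and obstacles are the graphs
\begin{align*}
A_{il}&=\{(x,\alpha_{il}(x)):x\in c_{il}\},\\
B_{il}&=\{(x,\beta_{il}(x)):x\in\Sigma\}.
\end{align*}
The curves $A_{il}$ are pairwise disjoint and do not depend on $n$.

The maps $\beta_{il}$ can be computed from $n$ so that \eqref{generic} holds. Indeed, fix rational PL maps $\Sigma\to S^1$ inducing the $6N$ coordinate forms, all affine modulo $1$ on the triangles of one subdivision of $\Sigma$. Take for $\beta_{il}$ the integer combination of these maps given by $\kappa_{il}$, plus a rational constant. Choosing the constants one after the other and avoiding finitely many values each time, we ensure that no two of the $\beta_{il}$ agree on a whole triangle. Any two of the graphs then meet in dimension at most one.

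\begin{proposition}[Admissible homeomorphisms]
\label{prop:admissible}
If there is a homeomorphism $\sigma$ of $M$ with $\sigma(A_{il})\cap B_{il}=\emptyset$ for all $i,l$, then \eqref{system} is solvable. Conversely, if \eqref{system} is solvable, there is such a homeomorphism which is PL and preserves orientation.
\end{proposition}
\begin{proof}
Write $H_1(M;\mathbb Z)=H\oplus\mathbb Zz$, where $z$ is the class of a fiber, so that $[A_{il}]=e_i+\nu_{il}z$.

Let $\sigma$ be admissible. Since $\Sigma$ has genus at least two, the fiber generates the center of $\pi_1(M)=\pi_1(\Sigma)\times\mathbb Z$. Therefore $\sigma_*z=\eta z$ with $\eta=\pm1$, and $\sigma$ induces an automorphism of the quotient $\pi_1(\Sigma)$, defined up to conjugation. As $\Sigma$ is aspherical, this automorphism comes from a homotopy equivalence of $\Sigma$, which has degree $\pm1$. Its action $\Phi$ on $H$ thus preserves $\omega$ up to sign. For some integers $k_i$ we have
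\begin{equation*}
\sigma_*[A_{il}]=\Phi(e_i)+(k_i+\eta\,\nu_{il})\,z.
\end{equation*}
The map $M\to S^1$, $(x,\theta)\mapsto\theta-\beta_{il}(x)$, does not take the value $0$ on the curve $\sigma(A_{il})$. Its degree on that curve is therefore zero:
\begin{equation*}
k_i+\eta\,\nu_{il}-\kappa_{il}(\Phi(e_i))=0.
\end{equation*}
For $l=1$ this gives $k_i=0$. The equations then say that $v_i=\eta\,\Phi(e_i)$ belongs to $L_i$. Moreover $\omega(v_i,v_j)=\pm\omega(e_i,e_j)=0$, which proves \eqref{isotropic}.

Conversely, let $v_1,\dots,v_N$ satisfy \eqref{isotropic}. The number $\omega(v_i,e_j^*)$ is the first coordinate of the component $\xi_j$ of $v_i$, so it is $1$ if $i=j$ and $0$ otherwise. Also $\omega(e_i^*,e_j^*)=0$. The vectors $v_i,e_i^*$ hence form a symplectic basis of a unimodular sublattice of $H$. This sublattice is an orthogonal direct summand, and its complement, being unimodular, has a symplectic basis as well. Consequently there is an automorphism $\Phi$ of $(H,\omega)$ with $\Phi(e_i)=v_i$ for all $i$.

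Every automorphism of $(H,\omega)$ is induced by an orientation-preserving homeomorphism of $\Sigma$ \cite[Theorem 6.4]{farb}, which can be taken to be a product of PL Dehn twists. Let $h$ be such a homeomorphism inducing $\Phi$. On the curve $c_{il}$, the map
\begin{equation*}
\beta_{il}\circ h-\alpha_{il}+\tfrac12\,:\ c_{il}\to S^1
\end{equation*}
has degree $\kappa_{il}(v_i)-\nu_{il}=0$, and so it lifts to a real-valued PL function. The curves $c_{il}$ being disjoint, all these lifts extend to a single PL function $\rho:\Sigma\to\mathbb R$. The formula
\begin{equation*}
\sigma(x,\theta)=\big(h(x),\,\theta+\rho(x)\big)
\end{equation*}
defines an orientation-preserving PL homeomorphism of $M$. For $x\in c_{il}$,
\begin{equation*}
\sigma(x,\alpha_{il}(x))=\big(h(x),\,\beta_{il}(h(x))+\tfrac12\big)\notin B_{il},
\end{equation*}
and so $\sigma$ is admissible. \qed
\end{proof}

\subsection{Undecidability}

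The first main result follows from the two propositions.

\begin{theorem}[Dimension three]
\label{thm3}
There exist a closed orientable surface $\Sigma$, a rational PL map $f:\Sigma\times S^1\to\mathbb R^2$, a rational number $\mu<2$ and a computable sequence of rational PL maps $g_n:\Sigma\times S^1\to\mathbb R^2$ such that, for every $n$,
\begin{equation*}
\delta(f,g_n)\leq\mu\qquad\text{or}\qquad\delta(f,g_n)\geq2,
\end{equation*}
and no algorithm decides from $n$ which alternative holds.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:obstacles} to the $r=N(6N-1)$ pairs $(A_{il},B_{il})$. Neither $r$ nor the curves depend on $n$, so the same is true of $\mu$ and $f$. Call $g_n$ the second map. By Propositions \ref{prop:obstacles} and \ref{prop:admissible}, $\delta(f,g_n)\leq\mu$ if \eqref{system} is solvable, and $\delta(f,g_n)\geq2$ if it is not. Lemma \ref{lem:bilinear} ends the proof. \qed
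\end{proof}

\section{The higher-dimensional case}
\label{sec:higher}

From dimension four on, the difficulty is already present in a ball and for real-valued functions, and the lower of the two values can be taken to be zero.

\begin{theorem}[Dimension at least four]
\label{thm4}
Let $M$ be any triangulated manifold of dimension $d\geq4$. There exist a rational PL function $f:M\to\mathbb R$ and a computable sequence of rational PL functions $g_n:M\to\mathbb R$ such that, for every $n$,
\begin{equation*}
\delta(f,g_n)=0\qquad\text{or}\qquad\delta(f,g_n)\geq1,
\end{equation*}
and no algorithm decides from $n$ which alternative holds.
\end{theorem}
\begin{proof}
See Section \ref{sec:proof}. \qed
\end{proof}

The maps in Theorems \ref{thm3} and \ref{thm4} are far from injective, but this is easily remedied.

\begin{corollary}[Embedded manifolds]
\label{cor}
For every $d\geq3$ there are a triangulated $d$-manifold $M$, an integer $k$ and a number $\epsilon_0>0$ such that no algorithm computes, with error at most $\epsilon_0$, the Fr\'echet distance between two rational PL embeddings $M\to\mathbb R^k$.

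For $d\geq4$ and any constant $C\geq1$, no algorithm computes, from two rational PL embeddings $F,G:[0,1]^d\to\mathbb R^{d+1}$, a rational number in the interval $[\delta(F,G),\,C\delta(F,G)]$. This holds even if their images are graphs of functions over the same cube.
\end{corollary}
\begin{proof}
Recall that $M$ lies in a Euclidean space. For rational $\epsilon>0$, the maps $F(x)=(\epsilon x,f(x))$ and $G_n(x)=(\epsilon x,g_n(x))$ are embeddings, and
\begin{equation*}
\delta(f,g_n)\leq\delta(F,G_n)\leq\delta(f,g_n)+\epsilon\operatorname{diam}M.
\end{equation*}
For small $\epsilon$, the two alternatives of Theorem \ref{thm3} or \ref{thm4} remain separated by a gap independent of $n$. Any $\epsilon_0$ smaller than half of this gap proves the first claim. For the second, take $M=[0,1]^d$ and $\epsilon<1/(C\sqrt d)$. The number returned would be less than $1$ exactly when $\delta(f,g_n)=0$. \qed
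\end{proof}

\begin{remark}[Other conventions]
\label{rk:conv}
The Fr\'echet distance is often defined with orientation-preserving homeomorphisms only. This changes none of the statements, since the lower bounds hold for all homeomorphisms and the upper bounds are obtained with orientation-preserving ones. In Theorem \ref{thm4}, one may even restrict to homeomorphisms isotopic to the identity relative to the boundary.
\end{remark}

\section{Proof of Theorem \ref{thm4}}
\label{sec:proof}

By the Novikov--Boone theorem \cite[Chapter 12]{rotman}, there is a finitely presented group
\begin{equation*}
\Gamma=\langle\, s_1,\dots,s_k\mid r_1,\dots,r_m\,\rangle
\end{equation*}
for which no algorithm decides whether a given word $w$ represents the identity. We construct functions $g_w$, computable from $w$, and take for $f$ the one associated to the empty word. Since words can be enumerated, it suffices to show that $\delta(f,g_w)=0$ if $w=1$ in $\Gamma$, and that $\delta(f,g_w)\geq1$ otherwise.

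\medskip\noindent
\textbf{Step 1}. We realize $\Gamma$ inside $M$. Let $P\subset\mathbb R^2$ be a rational polygonal disc with $k$ holes, and identify $\pi_1(P)$ with the free group on $s_1,\dots,s_k$. Represent each relator $r_i$, up to free homotopy, by a simple closed rational polygon in $P\times[i,i+\frac12]$. Regard $\mathbb R^3$ as $\mathbb R^3\times\{0\}\subset\mathbb R^4$, and form the cone over this polygon with apex $(0,0,i,1)$. Each cone is a disc that meets $\mathbb R^3$ only along its boundary. The cones are pairwise disjoint, because their third coordinates lie in disjoint intervals.

Let $X$ be the union of $P\times[0,m+1]$ and of the cones. It is a connected rational polyhedron, and $\pi_1(X)=\Gamma$ by van Kampen's theorem. Since $d\geq4$, an injective rational affine map places $X$ in the interior of a $d$-simplex of $M$. Subdivide $M$ so that $X$ is a full subcomplex, and set
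\begin{align*}
&W=\{u_X<\tfrac12\},\qquad W'=\{u_X<1\},\\
&\chi=\max(0,\,2u_X-1).
\end{align*}
The sets $W\subset W'$ are open in the interior of $M$, and both deformation retract onto $X$. The rational PL function $\chi$ vanishes on $W$, and $\{\chi<1\}=W'$.

\medskip\noindent
\textbf{Step 2}. We define the functions. Given a word $w$, compute a simple closed rational polygon $\gamma_w\subset X$ freely homotopic to $w$. To do so, draw a polygonal loop spelling $w$ in the interior of $P\times[0,\frac12]$ and move its vertices slightly into general position. Then compute a subdivision of $M$ on whose simplices $\chi$ is affine, in which $\gamma_w$ is a full subcomplex, and in which every simplex meeting $\gamma_w$ lies in $W$. With $u_w=u_{\gamma_w}$, set
\begin{equation*}
g_w=u_w+\chi.
\end{equation*}
We have $g_w=u_w$ on $W$ and $g_w=1+\chi$ outside $W$. Hence
\begin{equation}
\label{levels}
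\begin{aligned}
&\{g_w<1\}=\{u_w<1\}\subset W\subset\{g_w\leq1\},\\
&\{g_w<2\}=W'.
\end{aligned}
\end{equation}
For the empty word we write $\gamma$, $u$ and $f$ in place of $\gamma_w$, $u_w$ and $g_w$. The loop $\gamma$ is null-homotopic in $X$.

\medskip\noindent
\textbf{Step 3}. Suppose that $\delta(f,g_w)<1$, and choose a homeomorphism $\sigma$ with $\max|f-g_w\circ\sigma|<1$. As $g_w$ vanishes on $\gamma_w$, the loop $\sigma^{-1}(\gamma_w)$ lies in $\{f<1\}$. By \eqref{levels}, this set is contained in $W$ and deformation retracts onto $\gamma$. The loop $\sigma^{-1}(\gamma_w)$ is therefore null-homotopic in $W$.

Since $f\leq1$ on $W$, we also have $\sigma(W)\subset\{g_w<2\}=W'$. Applying $\sigma$ to the null-homotopy, we find that $\gamma_w$ is null-homotopic in $W'$, and hence in $X$. Thus $w=1$ in $\Gamma$.

\medskip\noindent
\textbf{Step 4}. Suppose that $w=1$ in $\Gamma$. The circles $\gamma$ and $\gamma_w$ are then homotopic in the connected manifold $W$. In a PL manifold without boundary of dimension at least four, two homotopic PL embedded circles are carried onto each other by a compactly supported ambient PL isotopy. This is the one-dimensional case of unknotting by general position \cite[Chapter 5]{rourke}. We obtain a PL homeomorphism $\sigma$ of $M$, equal to the identity outside $W$, with $\sigma(\gamma)=\gamma_w$.

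The PL functions $u$ and $u'=u_w\circ\sigma$ take values in $[0,1]$ and have the same zero set $\gamma$. In a subdivision on whose simplices both are affine, they vanish at the same vertices. Comparing their values at the other vertices gives a constant $K\geq1$ with
\begin{equation*}
K^{-1}u\leq u'\leq Ku\quad\text{on } M.
\end{equation*}
For $s>0$, let $\lambda$ and $\lambda_w$ be the homeomorphisms given by Lemma \ref{lem:levels} for $\gamma$ and $\gamma_w$. Like $\sigma$, they are the identity outside $W$, and so all three preserve $\chi$. It follows that
\begin{equation*}
f\circ\lambda=u^s+\chi,\qquad g_w\circ\lambda_w\circ\sigma=(u')^s+\chi.
\end{equation*}
By \eqref{twosides},
\begin{equation*}
\delta(f,g_w)\leq\max_M\big|u^s-(u')^s\big|\leq1-K^{-s}.
\end{equation*}
Letting $s$ tend to $0$ gives $\delta(f,g_w)=0$. Together with Step 3, this proves the theorem. \qed

\section*{Appendix A}

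\textbf{Lemma \ref{lem:bilinear}} \textit{There exist an integer $N\geq2$ and integer $3\times3$ matrices $Q_{ij}=Q_{ij}(n)$, $1\leq i<j\leq N$, computable from $n\in\mathbb N$, such that no algorithm decides for which $n$ the system $y_i^{\top}Q_{ij}y_j=0$, $1\leq i<j\leq N$, has a solution with $y_1,\dots,y_N\in\{1\}\times\mathbb Z^2$.}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{matiyasevich}, there is a polynomial $R$ with integer coefficients such that no algorithm decides, given $n\in\mathbb N$, whether $R(n,x_2,\dots,x_m)=0$ has a solution in integers. Introduce a new unknown for each constant and each intermediate result in the evaluation of $R$. The equation becomes a system consisting of $x_1=n$ and of finitely many equations, independent of $n$, of the types
\begin{equation*}
x_i=c,\quad x_i=x_j,\quad x_i+x_j=x_k,\quad x_ix_j=x_k,
\end{equation*}
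with $c\in\mathbb Z$. Using equations of the second type to duplicate unknowns, we may assume that the indices within each equation are distinct.

We take one vector $(1,x_i,x_i')$ for each unknown $x_i$, whose last coordinate is not used, and one vector $(1,a,b)$ with its own two new unknowns for each equation. Let $N$ be the total number of vectors. Each equation is replaced as follows:
\begin{align*}
x_i=c\,&:\quad x_i-c=0,\\
x_i=x_j\,&:\quad a-x_i=0,\ \ a-x_j=0,\\
x_i+x_j=x_k\,&:\quad a-x_i=0,\ \ b-x_k=0,\\
&\phantom{:}\ \quad a+x_j-b=0,\\
x_ix_j=x_k\,&:\quad a-x_i=0,\ \ b-x_k=0,\\
&\phantom{:}\ \quad a\,x_j-b=0.
\end{align*}
The equation $x_1=n$ is treated as one of the first type. The new system is solvable if and only if the old one is.

Each new equation involves only two vectors: that of the equation it replaces and that of one unknown. As their first coordinates equal $1$, it expresses the vanishing of an integer bilinear form in these two vectors. No pair of vectors is used twice. We let $Q_{ij}$ be the matrices of these forms, and take the zero matrix for the pairs that are not used. \qed
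\end{proof}

\end{document}
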